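# The Andrásfai–Erdős–Sós theorem and locally colourable graphs, down to the chromatic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the obstructions to $r$-colourability in graphs with minimum degree greater than $(1-\frac1{r-1})n$. They form one explicit sequence, analogous to the odd cycles, and we find the sharp degree threshold for each term. The first term gives the Andrásfai–Erdős–Sós theorem. As a consequence, we determine the entire chromatic profile of $a$-locally $b$-partite graphs for all $b\ge3$. For all $b\ge2$, we show that the chromatic number stays bounded at the chromatic threshold itself, and we determine how far below the threshold this persists. We also construct 5-chromatic locally bipartite graphs with minimum degree greater than $n/2$. These results and one further construction answer four questions of Illingworth.

## 1. Introduction

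Throughout, $G$ has $n$ vertices. We write $F+F'$ for the join, $F\to G$ if there is a homomorphism from $F$ to $G$, and $N(K)$ for the common neighbourhood of a set $K$.

### Previous results

Andrásfai, Erdős and Sós [2] proved that a $K_{r+1}$-free graph with $\delta(G)>(1-\frac1{r-1/3})n$ is $r$-colourable. For $r=2$ they went further: a graph with $\delta(G)>2n/(2g+3)$ is bipartite unless $C_{2g+1}\to G$. Illingworth [7, 8, 9] showed that going further for $r\ge3$ requires an understanding of locally colourable graphs.

Let $\mathcal F_{a,b}$ be the family of *$a$-locally $b$-partite* graphs, in which the common neighbourhood of every $a$-clique is $b$-colourable. Put $\ell=a+b-1$. The members of $\mathcal F_{1,2}$ are called *locally bipartite*. The *chromatic profile* of a family $\mathcal F$, which goes back to Erdős and Simonovits [5], is the sequence
$$\delta_\chi(\mathcal F,k)=\inf\{c:\ G\in\mathcal F\text{ and }\delta(G)\ge cn\text{ imply }\chi(G)\le k\}.$$
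Its limit is the *chromatic threshold*.

Triangle-free graphs have threshold $1/3$. Brandt and Thomassé [4] proved that they are 4-colourable when $\delta(G)>n/3$. Bourneuf, Charbit and Thomassé [3] proved that their chromatic number stays bounded when $\delta(G)\ge n/3-n^{1-\varepsilon}$.

For $b\ge2$, the best previous results were the following.

* The threshold of $\mathcal F_{a,b}$ is $1-1/\ell$. For locally bipartite graphs this is due to Łuczak and Thomassé [11] and to Allen, Böttcher, Griffiths, Kohayakawa and Morris [1]. The general case is in [8]. The resulting bounds on $\chi$ depend on the distance from the threshold.
* For $k\le\ell$, Turán's theorem gives $\delta_\chi(\mathcal F_{a,b},k)=1-\frac1{\ell+1}$.
* For $b\ge3$, $\delta_\chi(\mathcal F_{a,b},\ell+1)\le1-\frac1{\ell+1/7}$ [8].
* $\delta_\chi(\mathcal F_{a,2},\ell+1)=1-\frac1{\ell+1/3}$ and $\delta_\chi(\mathcal F_{1,2},4)\le\frac6{11}$ [7, 8].
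* The obstructions to $r$-colourability were known for $\delta(G)>(1-\frac1{r-1+1/7})n$ [8, 9]. See [6] for recent applications.

### New results

For $g\ge1$, let $S_g$ consist of a path $c_1\dots c_{2g}$, a vertex adjacent to the whole path, and an edge whose two ends are both adjacent to $c_1$ and $c_{2g}$. It has $2g+3$ vertices. It is 4-chromatic: in a 3-colouring, $c_1$ and $c_{2g}$ would need both different and equal colours. We have $S_{g+1}\to S_g$ and $S_g\to K_1+C_{2g+1}$, and $S_1$ is homomorphically equivalent to $K_4$.

**Theorem 1.** *Let $r\ge3$ and $g\ge1$, and suppose that*
$$\delta(G)>\Big(1-\frac1{r-1+2/(2g+1)}\Big)n .$$
*Then $G$ is $r$-colourable if and only if $K_{r-3}+S_g\not\to G$. The bound is sharp for all $r$ and $g$.*

*In particular, a graph with $\delta(G)>(1-\frac1{r-1})n$ is $r$-colourable if and only if no $K_{r-3}+S_g$ maps to it.*

**Theorem 2.** *Let $b\ge3$. Every $G\in\mathcal F_{a,b}$ with $\delta(G)>(1-1/\ell)n$ is $(\ell+1)$-colourable. Hence the full chromatic profile is*
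$$\delta_\chi(\mathcal F_{a,b},k)=\begin{cases}1-\frac1{\ell+1},&k\le\ell,\\[2pt] 1-\frac1\ell,&k>\ell.\end{cases}$$

This answers both questions of [8]. Every locally tripartite graph with $\delta(G)>2n/3$ is 4-colourable. The numbers $\gamma_{1,b}$ defined by $\delta_\chi(\mathcal F_{1,b},b+1)=1-1/(b+\gamma_{1,b})$ are $\frac23,\frac13,0,0,\dots$, so they are non-increasing.

**Theorem 3.** *Let $b\ge2$ and $t(n)\ge0$. The graphs $G\in\mathcal F_{a,b}$ with $\delta(G)\ge(1-1/\ell)n-t(n)$ have bounded chromatic number if and only if $t(n)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$.*

In particular, an absolute constant bounds the chromatic number of all locally bipartite graphs with $\delta(G)\ge n/2$. Thus their profile reaches the threshold after finitely many steps, as in the Brandt–Thomassé theorem.

Illingworth [7] asked whether four colours suffice above $n/2$. He also asked whether, for each $c>1/2$, only finitely many twin-free edge-maximal locally bipartite graphs have a blow-up with $\delta(G)>cn$. Both answers are negative.

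**Theorem 4.**

(a) *For every $c<57/112$ there is a 5-chromatic locally bipartite graph with $\delta(G)>cn$.*

(b) *For every $c<6/11$ and every $k$ there is a locally bipartite graph with $\delta(G)>cn$ that maps to no locally bipartite graph on at most $k$ vertices.*

Finally, we turn to the problem that motivated [8]. For $\chi(H)=r+1$, let $\delta_H$ be the infimum of those $c$ for which $H$-free graphs with $\delta(G)\ge cn$ can be made $r$-partite by deleting $o(n^2)$ edges. For each $r\ge3$, the cases determined in [9] give at most eleven values. We obtain infinitely many, and reduce the general problem to 3-colourability. Put $\kappa(F)=|F|/(|F|-\delta(F))$.

**Corollary 5.** *If $\chi(H)=r+1\ge4$, then*
$$\frac1{1-\delta_H}=r-3+\sup\{\kappa(F):\chi(F)\ge4,\ H\not\to K_{r-3}+F\}.$$
*If $H\to K_{r-3}+S_g$, then $\delta_H\le1-\frac1{r-1+2/(2g+1)}$. Equality holds if also $H\not\to K_{r-2}+C_{2g+3}$, and in particular for $H=K_{r-3}+S_g$.*

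We do not determine the optimal number of colours for $b=2$, nor do we evaluate this supremum for every $H$.

### Conventions

A vertex *misses* every vertex to which it is not adjacent, including itself. The letter $m$ denotes an upper bound on the number of vertices missed by each vertex. The same bound holds in induced subgraphs. Independent sets have size at most $m$, and $|N(K)|\ge n-|K|m$. For a list of $k$ vertices, possibly with repetitions,
$$\sum_{w\in V(G)}(\text{number of entries missed by }w)\le km.\tag{1}$$

## 2. The obstructions to $r$-colourability

Call two vertices, possibly equal, *$r$-linked* if their common neighbourhood contains an $(r-1)$-clique. They have the same colour in every $r$-colouring.

An *$r$-spindle* consists of a vertex $v$, an edge $u_1u_2$, and $(r-1)$-cliques $Q_i\subseteq N(v,u_i)$ for $i=1,2$. We regard it as a list with $2r+1$ entries. A graph containing one is not $r$-colourable.

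Linked pairs are the dense pairs of [8]. Lemma 6, Lemma 7(a) and the first step of Section 2.3 adapt arguments from that paper. The main new ingredient is Lemma 7(b).

### 2.1. Maximum independent sets

**Lemma 6.** *Let $r\ge3$. A vertex $w$ with an $(r-1)$-colourable neighbourhood misses at least three entries of every $r$-spindle.*

*Proof.* Suppose $w$ misses at most two. It misses an entry of each $r$-clique $Q_i\cup\{u_i\}$, so it misses exactly one entry of each and is adjacent to $v$. It also misses an entry of each $Q_i\cup\{v\}$, so the missed entries lie in $Q_1$ and $Q_2$. Thus $N(w)$ contains an $(r-1)$-spindle, a contradiction. ∎

**Lemma 7.** *Let $r\ge3$ and $n>(r-1)m$, and let $I$ be a maximum independent set in $G$.*

(a) *Any two vertices of $I$ are $r$-linked.*

(b) *If $G$ contains no $K_{r+1}$ and no $r$-spindle, then $I$ meets every $r$-clique.*

*Proof.* (a) Vertices $u,v\in I$ both miss all of $I$, so $|N(u,v)|\ge n-2m+|I|$. Greedily choose an $(r-3)$-clique in $N(u,v)$. It has at least $n-(r-1)m+|I|>|I|$ common neighbours in $N(u,v)$, and these must span an edge.

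(b) For $u\in I$, the vertices $r$-linked to $u$ form an independent set, since there is no spindle. By (a) this set contains $I$, so it equals $I$.

Fix $u\in I$ and suppose that some $r$-clique avoids $I$. Choose such a clique $Q$ with $|Q\cap N(u)|$ maximum. Then $|Q\cap N(u)|\le r-2$, since otherwise a vertex of $Q$ would be linked to $u$.

For $q\in Q$, put $X_q=N(Q\setminus\{q\})$. These sets are independent and pairwise disjoint, since $G$ is $K_{r+1}$-free. Every vertex of $X_q$ is linked to $q$, so $X_q\cap I=\emptyset$. A vertex outside all the $X_q$ misses at least two vertices of $Q$. Hence (1) gives
$$\sum_{q\in Q}|X_q|\ge 2n-rm>(r-2)m.$$

If $q\notin N(u)$, then $u$ misses all of $X_q$, since otherwise we could replace $q$ and increase $|Q\cap N(u)|$. These sets $X_q$ therefore have total size at most $m-|I|$. There are at most $r-2$ other sets $X_q$, each of size at most $|I|$. So
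$$\sum_{q\in Q}|X_q|\le m+(r-3)|I|\le(r-2)m,$$
a contradiction. ∎

**Lemma 8.** *Let $r\ge2$, and let $G$ be $r$-colourable with $n>(r-1)m$. If an independent set $I$ meets every $r$-clique, then $G-I$ is $(r-1)$-colourable.*

*Proof.* We use induction on $r$. The case $r=2$ is trivial.

For $r\ge3$, let $J$ be a maximum independent set. By Lemma 7(a), it is a colour class of any $r$-colouring, so $G-J$ is $(r-1)$-colourable. Since $I$ meets every $r$-clique, a vertex $r$-linked to a vertex of $I$ lies in $I$. So if $J$ meets $I$, then $J\subseteq I$ and we are done.

Suppose $J\cap I=\emptyset$. Every $(r-1)$-clique of $G-J$ has a common neighbour, necessarily in $J$, so the clique meets $I$. Also $|G-J|>(r-2)m$. By induction, $G-J-I$ is $(r-2)$-colourable. Use one more colour for $J$. ∎

### 2.2. From local to global colourings

**Proposition 9.** *Let $r\ge4$ and $n>(r-1)m$. If every neighbourhood in $G$ is $(r-1)$-colourable, then $G$ is $r$-colourable.*

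*Proof.* The graph is $K_{r+1}$-free. It has no $r$-spindle, by Lemma 6, (1), and the inequality $(2r+1)m\le3(r-1)m<3n$. So a maximum independent set $I$ meets every $r$-clique. Put $R=G-I$, and note that $|R|>(r-2)m$.

For $x\in R$, the set $I$ meets every $(r-1)$-clique in $N(x)$. Lemma 8, applied to $G[N(x)]$, shows that the neighbourhood of $x$ in $R$ is $(r-2)$-colourable. If $r\ge5$, induction shows that $R$ is $(r-1)$-colourable, and we are done.

Now let $r=4$, so that $n>3m$ and $R$ is locally bipartite. Suppose $R$ contains a 3-spindle. Every vertex of $R$ misses at least three of its seven entries, by Lemma 6. Every vertex of $I$ misses at least one, since its neighbourhood is 3-colourable. Then (1) gives
$$7m\ge3n-2|I|>7m,$$
a contradiction. By Lemma 7(b), a maximum independent set $J$ of $R$ meets every triangle of $R$.

It remains to show that $R-J$ is bipartite. Otherwise, let $C$ be a shortest odd cycle in it, of length $L\ge5$. By minimality, each vertex of $R-J$ has at most two neighbours on $C$. Each vertex of $J$ misses a vertex of $C$, because $R$ is locally bipartite. So does each $u\in I$: we have $N(u)\subseteq V(R)$, and Lemma 8 shows that $G[N(u)]-J$ is bipartite. Hence
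$$Lm\ge(L-2)n-(L-3)(|I|+|J|)>3(L-2)m-2(L-3)m=Lm,$$
a contradiction. ∎

### 2.3. Proof of Theorem 1

The case $g=1$ is the theorem of [2], so let $g\ge2$. With $m=n-\delta(G)$, the hypothesis reads
$$n/m>r-1+\frac2{2g+1}.$$
An $r$-colourable graph admits no homomorphism from $K_{r-3}+S_g$. For the converse, if $r\ge4$ and $\chi(G)>r$, then Proposition 9 gives a neighbourhood that is not $(r-1)$-colourable. It has at least $n-m$ vertices. By induction on $r$, it therefore suffices to treat $r=3$.

So let $r=3$ and suppose $S_g\not\to G$. Then $G$ is $K_4$-free. Moreover, no neighbourhood contains a walk of odd length at most $2g-1$ whose ends are 3-linked. Call such a walk *forbidden*.

Since $n>2m$, (1) shows that for every closed walk of length four, some vertex is adjacent to at least three of its entries. In particular, one of its two diagonal pairs is linked.

**Step 1: there is no 3-spindle.** Suppose there is one, with $Q_i=\{p_i,q_i\}$. List its entries, with $v$ counted twice. By (1), some $w$ misses at most three of these eight entries. It misses an entry of each triangle $p_iq_iu_i$, so it is adjacent to $v$. It then misses an entry of each $Q_i$, say $q_i$. By symmetry, we may assume that $w$ is adjacent to $p_1$ and $u_1$, and to at least one of $u_2,p_2$.

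If $w$ is adjacent to $u_2$, then $vp_1u_1u_2$ is a forbidden walk in $N(w)$. Otherwise $wp_2u_2u_1$ is a closed walk. If $w,u_2$ are linked, then $wvq_2u_2$ is a forbidden walk in $N(p_2)$. If $p_2,u_1$ are linked, then $p_2vp_1u_1$ is a forbidden walk in $N(w)$.

**Step 2: the colouring.** Let $I$ be a maximum independent set. By Lemma 7(b), $R=G-I$ is triangle-free. Suppose it is not bipartite, and let $C=c_0c_1\dots c_{2k}$ be a shortest odd cycle in it, of length $L=2k+1\ge5$.

Each vertex of $R$ has at most two neighbours on $C$, so $Lm\ge(L-2)(n-m)$. This gives $n/m\le2+2/(2k-1)$, and hence $k\le g$. Since $S_g\to K_1+C_L$, no neighbourhood contains a closed walk of length $L$.

If every vertex of $I$ missed at least two vertices of $C$, then
$$Lm\ge(L-2)n-(L-4)|I|>Lm.$$
So some $u\in I$ misses exactly one, say $c_0$. Take $w$ adjacent to three of $u,c_1,c_0,c_{2k}$.

If $w$ is adjacent to $u$, then $w\in R$. As $R$ is triangle-free, $w$ is adjacent to $c_1$ and $c_{2k}$. This gives a closed walk of length $L$ in $N(u)$, which is impossible. Otherwise the edge $wc_0$ links $c_1$ and $c_{2k}$, and $c_1\dots c_{2k}$ is a forbidden walk in $N(u)$. Thus $R$ is bipartite and $\chi(G)\le3$.

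**Sharpness.** For any $g\ge1$, the graph $K_{r-2}+C_{2g+3}$ is $(r+1)$-chromatic and vertex-critical. It has more vertices than $K_{r-3}+S_g$, so the latter does not map to it. Blowing up each vertex of the $K_{r-2}$ by $2g+1$ gives a graph with $n/m=r-1+2/(2g+1)$. ∎

### 2.4. Consequences

*Proof of Theorem 2.* Put $r=a+b$, so that $a\le r-3$. In $K_{r-3}+S_g$, any $a$ vertices of the $K_{r-3}$ have a $(b+1)$-chromatic common neighbourhood. So this graph maps to no member of $\mathcal F_{a,b}$, and Theorem 1 applies. The formula for the profile then follows from the known threshold. ∎

*Proof of Corollary 5.* Illingworth [9] proved that $\delta_H$ is the supremum of $\delta(G)/|G|$ over all $G$ with $H\not\to G$ and $\chi(G)>r$. The assertions about $S_g$ now follow from Theorem 1 and its sharpness example.

For the formula, joining $F$ to $r-3$ independent sets of size $|F|-\delta(F)$, one after another, proves the lower bound. For large $g$ we have $H\not\to K_{r-2}+C_{2g+3}$, so for the upper bound we need only consider $G$ with $\kappa(G)>r-1$. Theorem 1 then gives an $(r-3)$-clique $K$ such that $F=G[N(K)]$ is not 3-colourable. We have $H\not\to K_{r-3}+F$ and $\kappa(F)\ge\kappa(G)-(r-3)$. ∎

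## 3. Proof of Theorem 3

### 3.1. Necessity

Let $1\le j<k$ and let $s$ be a multiple of $2k+j$. Illingworth [8, §2] constructs a graph in $\mathcal F_{1,\ell}\subseteq\mathcal F_{a,b}$ with chromatic number at least $j+2$ and minimum degree at least $(\ell-1)s\cdot\frac{2k}{2k+j}$. Its order is $\ell s$ plus the order of the Schrijver graph $\mathrm{SG}(2k+j,k)$, which is $\frac{2k+j}{k+j}\binom{k+j}{j}=O_j(k^j)$.

Given a large $n$, take $k=\lfloor n^{1/(j+1)}\rfloor$, take $s$ maximal subject to the order being at most $n$, and duplicate vertices to reach order $n$. The minimum degree is at least $(1-1/\ell)n-O_j(n^{1-1/(j+1)})$. As $j$ is arbitrary, the condition on $t(n)$ is necessary.

### 3.2. Tools for sufficiency

Clustering vertices and combining this with the theorem of [10] follows the approach of [3] to triangle-free graphs. Our clustering lemma is a standard singular value argument.

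**Lemma 10.** *For every $\xi>0$ there is $N$ with the following property. Let $(F_i)_{i\in\mathcal I}$ be a finite family of subsets of a finite set $Y$. Then the subsets of $Y$ can be coloured with $N$ colours so that any $U,U'$ of the same colour satisfy*
$$\sum_{i\in\mathcal I}\big||F_i\cap U|-|F_i\cap U'|\big|\le\xi|\mathcal I||Y|.$$

*Proof.* Give $Y$ and $\mathcal I$ the uniform probability measures. The operator $L^2(Y)\to L^2(\mathcal I)$ with kernel $\mathbf 1[y\in F_i]$ has Hilbert–Schmidt norm at most 1. So it is within $\xi/4$, in operator norm, of an operator of norm at most 1 and rank at most $16/\xi^2$. Partition the image of the unit ball under this second operator into $N(\xi)$ sets of diameter at most $\xi/2$. Colour $U$ by the set containing the image of $\mathbf 1_U$, and use $\|\cdot\|_1\le\|\cdot\|_2$. ∎

For a finite set $X$, let $d$ be the normalised Hamming distance on $\{\pm1\}^X$. Let $\rho$ be the pseudometric $\rho(f,h)=\min\{d(f,h),d(f,-h)\}$.

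**Lemma 11.** *Let $\Gamma$ be a graph, $T$ a finite set, and $\lambda,\tau>0$. Suppose we are given*

* *a vector $f_x\in\{\pm1\}^X$ for each vertex $x$;*
* *a number $\lambda_e\in[\lambda,\frac1{60}]$ for each edge $e$;*
* *a vector $h_v\in\{\pm1\}^X$ and a number $z_v\in[0,\frac1{60}]$ for each $v\in T$.*

*Suppose that every edge $e=xy$, with its ends in a fixed order, satisfies $d(f_x,-f_y)\le\lambda_e$ and $\tau|T_e|\ge\lambda_e$, where*
$$T_e=\{v\in T:\rho(f_x,h_v)\le\lambda_e+z_v\}.$$
*Then $\chi(\Gamma)\le2+320M$, where $M=\tau\sum_{v\in T}(1+z_v/\lambda)$.*

*Proof.* Give $v\in T$ the mass $\tau(1+z_v/\lambda)$. Let $x_0$ lie in a non-bipartite component, and write $\theta(f)=\rho(f_{x_0},f)$. We claim that $B=\{v:\theta(h_v)\le\frac1{10}\}$ has mass at least $\frac1{160}$.

Along an odd closed walk $x_0x_1\dots x_0$, the distance $d(f_{x_0},(-1)^if_{x_i})$ moves from 0 to 1 in steps of at most $\frac1{60}$. So $\theta(f_{x_i})>\frac1{20}$ for some $i$. For $e=xy$, the interval
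$$I_e=[\theta(f_x)-\lambda_e,\ \theta(f_x)+\lambda_e]$$
contains both $\theta(f_x)$ and $\theta(f_y)$. These intervals therefore cover $[0,\frac1{20}]$. Take a minimal subcover, indexed by $\mathcal E$. No real number lies in three of its intervals.

If $e\in\mathcal E$ and $v\in T_e$, then $\theta(h_v)\le\frac1{20}+\frac3{60}$, so $v\in B$. Also, $I_e$ meets the interval $[\theta(h_v)-z_v,\theta(h_v)+z_v]$. At most four intervals of the subcover contain an endpoint of this interval, and at most $2z_v/\lambda$ lie inside it. Thus
$$\frac1{40}\le\sum_{e\in\mathcal E}\lambda_e\le\tau\sum_{e\in\mathcal E}|T_e|\le\tau\sum_{v\in B}\Big(4+\frac{2z_v}\lambda\Big),$$
which proves the claim.

Choose a maximal set of vertices in non-bipartite components whose vectors have pairwise $\rho$-distance greater than $\frac15$. By the claim, it has at most $160M$ elements. Colour each vertex $x$ of these components by a chosen vertex $y$ and a sign $\sigma$ with $d(f_x,\sigma f_y)\le\frac15$. This colouring is proper, because adjacent vertices have $d$-distance at least $\frac{59}{60}$. ∎

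### 3.3. Setting up

Since $\mathcal F_{a,b}\subseteq\mathcal F_{\ell-1,2}$, it suffices to treat $\mathcal F_{\ell-1,2}$. Suppose we have a sequence of graphs $G$ in this family that satisfy the degree condition and have $\chi(G)\to\infty$. They are $K_{\ell+2}$-free. Write $V=V(G)$. After decreasing $\varepsilon$, we may take
$$t=n^{1-\varepsilon},\qquad m=(n+t)/\ell .$$

We maintain a subgraph $\Gamma\subseteq G$ with $\chi(\Gamma)\to\infty$, starting with $\Gamma=G$. Neighbourhoods are always taken in $G$. All asymptotic estimates are uniform over the edges of the current $\Gamma$. Besides passing to subsequences, we use three operations, each a bounded number of times.

* **Splitting.** We may divide the edges into boundedly many classes and keep a class of largest chromatic number. This works because the chromatic number of a union is at most the product of the chromatic numbers.

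* **Discarding.** Given vectors $f_x$, we may discard a set of edges on which $d(f_x,-f_y)=O(t/n)$. Odd cycles of such edges have length $\Omega(n^\varepsilon)$. Kierstead, Szemerédi and Trotter [10] proved that $n$-vertex graphs of odd girth $\Omega(n^\varepsilon)$ have bounded chromatic number.

* **Balancing.** Given a family $(F_i)_{i\in\mathcal I}$ on a ground set $Y$, and test sets $Y_x\subseteq Y$, we may assume that every $xy\in E(\Gamma)$ satisfies
$$\sum_{i}\big||F_i\cap Y_x|-|F_i\cap Y_y|\big|=o(|\mathcal I||Y|).$$
To do this, apply Lemma 10 with $\xi\to0$ sufficiently slowly and keep the monochromatic edges. When $Y\subseteq V$, the test sets are $Y_x=N(x)\cap Y$.

A *face* is an $(\ell-1)$-clique. Greedy counting shows that
$$\text{any set of at least }(\ell-2)m+s\text{ vertices contains at least }s^{\ell-1}/(\ell-1)!\text{ faces.}\tag{2}$$
For each face $K$, fix a bipartition $N(K)=P_K\cup Q_K$ with $|P_K|\le|Q_K|$. Note that $|N(K)|\ge m-t$.

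For $e=xy$, put
$$J_e=N(x)\cap N(y),\qquad U_e=N(x)\cup N(y),\qquad W_e=V\setminus U_e.$$
The degree condition gives the two equivalent inequalities
$$|J_e|+|U_e|\ge2(\ell-1)m-2t,\qquad |J_e|\ge(\ell-2)m-t+|W_e|.\tag{3}$$

Balance all the sets $P_K,Q_K$ on $V$. By Markov's inequality, for each $e=xy$ all but $o(n^{\ell-1})$ faces $K$ are *typical for $e$*. This means that, in each of $P_K$ and $Q_K$, the numbers of neighbours of $x$ and of $y$ differ by $o(n)$.

Suppose $J_e$ contains a typical face $K$. Then $x$ and $y$ lie on opposite sides of $N(K)$, and neither has a neighbour on its own side. So $|U_e\cap N(K)|=o(n)$, and hence $|U_e|\le(\ell-1)m+o(n)$. By (3),
$$|J_e|\ge(\ell-1)m-o(n).$$
Call such an edge *thick*, and call every other edge *thin*. For a thin edge, $J_e$ contains $o(n^{\ell-1})$ faces, so (2) and (3) give $|W_e|=o(n)$.

By splitting, we may assume that all edges of $\Gamma$ are thick or all are thin. In each case Lemma 11 will give a contradiction.

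### 3.4. Thick edges

The set $J_e$ contains no $K_\ell$. So for any face $K\subseteq J_e$, it is contained in $V\setminus N(K)$, which has size at most $(\ell-1)m$. Put $\eta_e=(\ell-1)m-|J_e|$. Then $0\le\eta_e=o(n)$, and
$$|J_{e'}\setminus J_e|\le\eta_e\quad\text{whenever }J_e\text{ and }J_{e'}\text{ share a face.}\tag{4}$$

Each $J_e$ contains $\Omega(n^{\ell-1})$ faces, so a maximal family of these sets sharing no faces has bounded size. By splitting, assume that each $J_e$ shares a face with one fixed member of that family. By (4), any two of the $J_e$ then differ in $o(n)$ vertices, so any two share a face.

Let $A$ be a largest $J_e$, and let $X$ be the set of faces in $A$. For $v\in V$, define $f_v(K)=1$ if $v\in Q_K$, and $f_v(K)=-1$ otherwise. By (4), all but an $O(\eta_e/n)$ fraction of the faces in $X$ lie in $J_e$. Hence
$$d(f_x,-f_y)=O(\eta_e/n).$$
Discard the edges with $\eta_e\le4t$. Put $\eta=\max\{t,(\ell-1)m-|A|\}$, so that $\eta\le\eta_e$ for every remaining edge.

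For $v\notin A$, let $z_v$ be the fraction of $K\in X$ with $v\notin N(K)$. For each $K\in X$, the set $V\setminus N(K)$ consists of $A$ and at most $\eta$ further vertices. Thus $\sum_{v\notin A}z_v\le\eta$. Put
$$D=\{v\notin A:z_v>\tfrac1{60}\},\qquad T=V\setminus(A\cup D).$$
Then $|D|\le60\eta$.

Balance the sets $P_K\cap D$ and $Q_K\cap D$, for $K\in X$, on the ground set $D$. Since $x$ and $y$ lie on opposite sides of $N(K)$ whenever $K\subseteq J_e$, each edge $e$ now has a face $K\subseteq A\cap J_e$ with $|U_e\cap N(K)\cap D|=o(\eta)$. We have $N(K)\cap A=\emptyset$, and (3) gives
$$|U_e\cap N(K)|\ge|U_e|-(\ell-1)m\ge\eta_e-2t\ge\eta_e/2.$$
Therefore $|U_e\cap T|\ge\eta_e/3$.

Let $v\in U_e\cap T$, and consider the faces $K\subseteq A\cap J_e$ with $v\in N(K)$. On these faces, $f_v=-f_x$ if $v$ is adjacent to $x$, and $f_v=f_x$ if $v$ is adjacent to $y$. So
$$\rho(f_x,f_v)\le O(\eta_e/n)+z_v.$$

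For a sufficiently large constant $C$, Lemma 11 applies with $h_v=f_v$, $\lambda_e=C\eta_e/n$, $\lambda=C\eta/n$ and $\tau=3C/n$. Here $M\le3C+3$, which contradicts $\chi(\Gamma)\to\infty$.

### 3.5. Thin edges

**Step 1: $G$ is almost $\ell$-partite.** Let $K$ be typical for $e=xy$. Since $|W_e|=o(n)$, the vertex $x$ is adjacent to at least half of each side of $N(K)$, up to an error of $o(n)$. A side containing $x$ must therefore have size $o(n)$. Thus every typical $K\subseteq N(x)$ satisfies
$$x\in P_K,\qquad |Q_K|\ge m-o(n),\qquad|Q_K\cap N(x)|\ge m/2-o(n).\tag{5}$$
The same holds for $y$.

Fix an edge $e=xy$. By (2) and (5), $N(x)$ contains $\Omega(n^\ell)$ cliques of size $\ell$. So it contains an $\ell$-clique $S$ all of whose faces are typical. The $\ell$ independent sets $Q_K$, for faces $K\subseteq S$, are pairwise disjoint. Indeed, if two of them met, their union would have size at most $m$. By (5) they would then share a neighbour of $x$, which would form a $K_{\ell+2}$ with $S$ and $x$.

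Now choose disjoint independent sets $A_1,\dots,A_\ell$ with largest possible union, and let $L$ be the set of remaining vertices. We have shown that
$$\eta:=|L|+t=\sum_i(m-|A_i|)=o(n).$$
Each vertex of $A_i$ misses at most $\eta$ vertices outside $A_i$. Greedy counting therefore gives the following fact.

> $(*)$ Given subsets of size $\Omega(n)$ in $k$ different parts $A_i$, there are $\Omega(n^k)$ cliques with one vertex in each subset.

Balance $A_1,\dots,A_\ell$ on $V$. For each edge $e=xy$, both $x$ and $y$ then have at least $m/2-o(n)$ neighbours in every $A_i$. Since $J_e$ has $o(n^{\ell-1})$ faces, $(*)$ shows that at least two of the sets $J_e\cap A_i$ have size $o(n)$. By splitting, assume that this holds for $i=1,2$. By (3), $J_e$ contains all but $o(n)$ vertices of $A_3\cup\dots\cup A_\ell$.

**Step 2: the remaining vertices.** Let $A_i^*\supseteq A_i$ consist of the vertices with at most $m/100$ neighbours in $A_i$. Such a vertex misses at most $m/100+\eta$ vertices outside $A_i$, so the sets $A_i^*$ are disjoint. Let $D\subseteq L$ be the set of vertices in none of them.

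For each end $x$ of an edge of $\Gamma$,
$$N(x)\cap A_i^*\text{ is independent.}\tag{6}$$
Otherwise an edge in this set, together with $x$, would have $\Omega(n)$ common neighbours in each other part. By $(*)$, this gives a $K_{\ell+2}$.

Balance the sets $N(v)\cap A_i$, for $v\in D$ and $i\le\ell$, on $V$. For each $e=xy$, all but $o(|D|)$ vertices $v\in D$ then have $\Omega(n)$ common neighbours with $x$ in every $A_i$, and likewise with $y$. By $(*)$, such a vertex is adjacent to neither $x$ nor $y$. Thus
$$|D\cap U_e|=o(\eta).\tag{7}$$
Put $B_e=J_e\cap(A_1^*\cup A_2^*)$. By (6), $|J_e\cap A_i^*|\le m$ for each $i$. So (3) and (7) give
$$|B_e|\ge|W_e|-t-o(\eta).\tag{8}$$

**Step 3: a lower bound on $|W_e|$.** Take a maximal matching in each $G[A_i^*]$, and let $\mathcal M$ be their union. The unmatched vertices of $A_i^*$ are independent. By the choice of $A_1,\dots,A_\ell$, there are at most $|A_i|$ of them. Also, each edge of $\mathcal M$ meets $L$. Consequently,
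$$|\mathcal M|\le|L|\le|D|+2|\mathcal M|.$$

For each ordered pair $(v,v')$ forming an edge of $\mathcal M$, let $F_{vv'}$ be the set of faces $K$ with $v\in Q_K$ and $v'\in P_K$. Balance this family on the set of all faces, taking $Y_x$ to be the set of faces in $N(x)$.

Fix $e=xy$, and suppose that an edge $vv'$ of $\mathcal M$ avoids $W_e$. By (6), we may name its ends so that $v\in N(x)$ and $v'\in N(y)$. By $(*)$, there are $\Omega(n^{\ell-1})$ faces in $N(x,v,v')$. Each typical one has $x\in P_K$ by (5), and so belongs to $F_{vv'}$. On the other hand, a typical face in $N(y)$ has $y\in P_K$, and so does not belong to $F_{vv'}$. Hence
$$|F_{vv'}\cap Y_x|-|F_{vv'}\cap Y_y|=\Omega(n^{\ell-1}).$$
By balancing, only $o(|\mathcal M|)$ edges of $\mathcal M$ avoid $W_e$. With (7), this gives
$$|W_e|\ge|D|+|\mathcal M|-o(\eta)\ge|L|/2-o(\eta).\tag{9}$$

**Step 4: applying Lemma 11.** Put $\eta_e=\eta+|W_e|+|B_e|$, so that $\eta\le\eta_e=o(n)$. By (8) and (9),
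$$\eta_e=O(|B_e|+t).$$
By splitting and symmetry, assume that $|J_e\cap A_1^*|\ge|B_e|/2$ for every edge.

Take $X=A_2$. Define $f_x(w)=1$ if $w\in N(x)$, and $f_x(w)=-1$ otherwise. Then
$$d(f_x,-f_y)=\frac{|A_2\cap(J_e\cup W_e)|}{|A_2|}=O(\eta_e/n).$$
Discard the edges with $|B_e|\le t$, for which $\eta_e=O(t)$. Every remaining edge has $|J_e\cap A_1^*|=\Omega(\eta_e)$.

Let $T$ be the set of faces with one vertex in $A_1^*$ and one in each of $A_3,\dots,A_\ell$. By $(*)$, each $J_e$ contains $\Omega(\eta_en^{\ell-2})$ members of $T$. For $K\in T$, define $h_K(w)=1$ if $w\in Q_K$, and $h_K(w)=-1$ otherwise. Put
$$z_K=\frac{|A_2\setminus N(K)|}{|A_2|}\le\frac1{100}+o(1).$$
Each $w\in A_2$ misses at most $\eta$ vertices outside $A_2$, so $\sum_{K\in T}z_K\le\eta n^{\ell-2}$.

If $K\in T$ lies in $J_e$, then the neighbours of $x$ in $N(K)$ lie on one side and the neighbours of $y$ lie on the other. So, up to a single sign, $h_K$ agrees with $f_x$ on $(A_2\cap N(K))\setminus(J_e\cup W_e)$. Hence
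$$\rho(f_x,h_K)\le O(\eta_e/n)+z_K.$$

For suitable constants $C$ and $C'$, Lemma 11 applies with $\lambda_e=C\eta_e/n$, $\lambda=C\eta/n$ and $\tau=C'/n^{\ell-1}$. Again $M=O(1)$, a contradiction. This proves Theorem 3. ∎

## 4. Proof of Theorem 4

Each construction consists of a triangle-free graph $R$ and an independent set whose vertices have bipartite neighbourhoods in $R$. Any such graph is locally bipartite. We give non-negative vertex weights. Large blow-ups approximating these weights, with each vertex of weight zero kept as a single vertex, give the required graphs.

### (a) A 5-chromatic graph

Throughout, $\{i,j,k\}=\{1,2,3\}$. Let $R$ have the 16 vertices $z,v_i,p_i,x_i,y_{ij}$ and the edges
$$zv_i,\qquad v_ip_i,\qquad v_ix_j,\qquad v_iy_{ij},\qquad x_iy_{ij},\qquad y_{ij}y_{ji}.$$
This graph resembles the Vega graphs of [4]. It is triangle-free: each $v_i$ has an independent neighbourhood, and deleting $v_1,v_2,v_3$ leaves a 9-cycle and isolated vertices.

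Add seven independent vertices $u,u_{ij}$, each adjacent to all of $v_1,v_2,v_3,p_1,p_2,p_3$. Also join $u$ to $z,x_1,x_2,x_3$. Join $u_{ij}$ to $x_k$ and to the five $y$-vertices other than $y_{ij}$.

The neighbourhood of $u$ is bipartite, with one side $\{v_1,v_2,v_3\}$. The neighbourhood of $u_{ij}$ is bipartite, with sides
$$\{v_i,v_j,p_k,y_{ki},y_{kj}\},\qquad\{v_k,p_i,p_j,x_k,y_{ik},y_{ji},y_{jk}\}.$$

The following weights have total 112 and minimum weighted degree 57.

| vertex | $v_i$ | $p_i$ | $u$ | $u_{ij}$ | $z$ | $x_i$ | $y_{ij}$ |
|---|---|---|---|---|---|---|---|
| weight | 17 | 2 | 7 | 8 | 0 | 0 | 0 |
| weighted degree | 57 | 72 | 57 | 57 | 58 | 57 | 57 |

The graph is 5-colourable: use one colour for the added vertices, one for $v_1,v_2,v_3$, and three for the rest. Suppose it has a 4-colouring. There are three cases.

*The vertices $v_1,v_2,v_3$ use three colours.* The adjacent vertices $u$ and $z$ both need the fourth colour, which is impossible.

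*They use two colours.* Say $v_i,v_j$ have colour 1 and $v_k$ has colour 2. Each of the edges $x_iu_{jk}$ and $x_ju_{ik}$ then uses colours 3 and 4. This forces the adjacent vertices $y_{ij}$ and $y_{ji}$ both to have colour 2.

*They use one colour.* The vertices $v_i,x_i,u_{jk}$ then have distinct colours, so $y_{ij}$ and $y_{ik}$ both have the remaining colour, say $c_i$. The edges $y_{ij}y_{ji}$ make $c_1,c_2,c_3$ distinct. But then the neighbours $v_1,y_{13},y_{21},y_{31}$ of $u_{12}$ use all four colours.

Hence the chromatic number is 5.

### (b) No bounded homomorphic image

Let $A$ be a set of size $2k$. Form $R$ from the path $p_1v_1zv_2p_2$ by adding a path $v_1x_Sy_Sv_2$ for every $k$-subset $S\subseteq A$. Then $R$ is triangle-free.

Add the independent set $A\cup\{u\}$. Join $u$ to all of $R-z$, which is bipartite. Join each $w\in A$ to $p_1,v_1,z,v_2,p_2$, to every $x_S$ with $w\in S$, and to every $y_S$ with $w\notin S$. The neighbourhood of $w$ induces a tree.

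Give $u$ weight 3, each $v_i$ weight 2, each $p_i$ weight 1, each vertex of $A$ weight $1/k$, and all other vertices weight 0. The total weight is 11, and every weighted degree is at least 6.

For distinct $w,w'\in A$, choose $S$ containing $w$ but not $w'$. The 5-cycle $zv_1x_Sy_Sv_2$ lies in $N(w)\cup N(w')$. So no homomorphism to a locally bipartite graph can identify $w$ and $w'$. Every such target therefore has at least $2k$ vertices. ∎

For locally bipartite graphs we now have $57/112\le\delta_\chi(\mathcal F_{1,2},4)\le6/11$, and $\delta_\chi(\mathcal F_{1,2},k)=1/2$ for all sufficiently large $k$. Whether $k=5$ suffices remains open.
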